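# Recognising the conformal structures of (2,3,5) and (3,6) distributions from the Weyl tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerl and Sagerschnig proved that a conformal spin structure of signature (2,3) or (3,3) comes from a generic distribution if and only if it carries a generic twistor spinor. We show that, under an explicit rank condition, the twistor equation can be replaced by its algebraic integrability condition $W\cdot\chi=0$. The rank condition holds for an open dense set of jets of distributions. We also give a characterisation with no rank condition, in which the twistor equation is imposed only along the distribution. Finally, a non-flat structure of this kind has at most three independent twistor spinors (of the relevant chirality), and this bound is sharp.

## 1. Introduction

Throughout, $M$ is a connected smooth manifold of dimension $n=5$ or $6$, and $c$ is a conformal structure of signature $(2,3)$ or $(3,3)$. Locally, $c$ is a metric $g$ up to a nowhere zero factor. Put $m=n-3$.

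A rank $m$ distribution $D$ is *generic* if its growth vector is $(2,3,5)$ or $(3,6)$. Nurowski [N] and Bryant [Br] attached a conformal structure $c_D$ to every generic distribution.

### Known results

The main theorem of [HS], which builds on [HS1] and [Ar], has the following local form. We use it as an input.

**Theorem HS.** *If $\chi$ is a generic twistor spinor of $c$, then its Clifford kernel $D$ is a generic distribution and $c=c_D$. Conversely, $c_D$ locally has a generic twistor spinor with kernel $D$.*

Equivalently, the conformal holonomy reduces to $G_2$ or $\mathrm{Spin}(3,4)$. To my knowledge this is still the best characterisation, and it is the one used in [GW, SW1, SW2]. It requires a solution of an overdetermined differential equation. The closest later results are the following.

- Lischewski [L1] described the non-generic twistor spinors in these signatures.
- Taghavi-Chabert [TC2] classified the intrinsic torsion of maximal null distributions. His Goldberg–Sachs theorem [TC1] assumes degeneracy of both the Weyl and Cotton tensors, with the Weyl tensor otherwise generic. It concludes that the distribution is integrable, so it does not cover $c_D$.
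- For $n=5$, Sagerschnig and Willse [SW1] parametrised the distributions inducing a given $c_D$ by almost Einstein scales. The general bound for a non-flat structure in this signature is four independent scales [GS]. Examples of $c_D$ with two are known [Wi], and two is the maximum among non-flat multiply transitive distributions [Th].

### New results

Let $W$ be the Weyl tensor, also viewed as a symmetric endomorphism of $\Lambda^2TM\cong\mathfrak{so}(TM)$.

A *null distribution* will always mean a totally null distribution $D$ of rank $m$. Then $D^\perp$ has rank 3. We call $D$ *geodesic* if $\nabla_XX\in\Gamma(D)$ for all $X\in\Gamma(D)$. This condition is conformally invariant. It says that a geodesic tangent to $D$ at one point stays tangent to $D$. *Not integrable* means that the Frobenius condition fails at one point at least.

**Theorem A.** *For a null distribution $D$ on $(M,c)$ the following are equivalent.*

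1. *$D$ is generic everywhere and $c=c_D$.*
2. *$D$ is geodesic and not integrable, and the 4-tensor $W$ restricts to zero on $D^\perp$.*

Thus the 16 (resp. 20) components of the twistor equation are replaced by 5 (resp. 8) first-order conditions and six linear conditions on $W$. No spin structure or orientation is needed.

The next theorem removes the remaining differential equations. Put
$$\mathfrak h_D=\{B\in\mathfrak{so}(TM):\ BD\subset D,\ \operatorname{tr}(B|_D)=0\}.$$
This is the annihilator of a spinor with kernel $D$. Its dimension is $d=6$ for $n=5$ and $d=11$ for $n=6$.

**Theorem B.** *Let $D$ be a null distribution with $\operatorname{im}W\subset\mathfrak h_D$. Suppose that on a dense set the restriction of $W$ to $D^\perp\wedge TM$ has rank 5 (for $n=5$) or 8 (for $n=6$). This holds in particular where $\operatorname{rank}W=d$. Then either $D$ is integrable, or $D$ is generic everywhere and $c=c_D$.*

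*Consequently, if $\operatorname{rank}W\ge d$ everywhere, then $c$ is induced by a generic distribution if and only if*

- *at each point $x$, $\operatorname{im}W_x=\mathfrak h_{D_x}$ for some null $m$-plane $D_x$, and*
- *the resulting distribution $D$ is not integrable.*

*In that case $D$ is the only distribution inducing $c$.*

So the only equations to be checked are pointwise and algebraic in $W$. The next result shows that the criterion applies to almost all distributions.

**Theorem C.** *Every algebraic Weyl tensor that annihilates a nonzero (half-)spinor occurs at a point as the Weyl tensor of a metric in some $c_D$. The condition $\operatorname{rank}W=d$ holds on a dense Zariski-open set of jets of generic distributions.*

The last theorem sharpens the other main result of [HS], the decomposition of conformal Killing fields. For $n=6$, twistor spinors are taken to have one fixed chirality.

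**Theorem D.** *Let $(M,c)$ be spin and not conformally flat, with a generic twistor spinor whose kernel is $D$. Then the space of twistor spinors has dimension at most 3. Hence the infinitesimal symmetries of $D$ have codimension at most 2 among the conformal Killing fields. For $n=5$ there are at most two independent almost Einstein scales. All these bounds are attained.*

Section 7 shows that the hypotheses of Theorems A and B cannot be omitted. I do not claim that 5 and 8 are the smallest ranks that suffice.

## 2. Preliminaries

We work locally, with a metric $g\in c$ and a spin structure. We normalise the Clifford product by $XY+YX=g(X,Y)$. For $n=5$ we choose the sign of $g$ so that there are three positive directions. A bivector $X\wedge Y$ acts on vectors by $Z\mapsto g(Y,Z)X-g(X,Z)Y$, and on spinors by $\frac12(XY-YX)$.

For $n=5$ let $V=V'$ be the real spinor bundle. For $n=6$ let $V,V'$ be the two real half-spinor bundles. All have rank 4. There is a parallel nondegenerate pairing $b:V\times V'\to\mathbb R$. For nonzero $\chi\in V$ and $\tau\in V'$,
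$$TM\cdot\chi=\ker b(\chi,\cdot),\qquad TM\cdot\tau=\ker b(\cdot,\tau).\tag{1}$$
For $n=5$, the form $b$ is skew and $b(X\sigma,\sigma')=b(\sigma,X\sigma')$.

A *twistor spinor* is a section $\chi$ of $V$ such that $\nabla_Z\chi=Z\tau$ for all $Z$, for some $\tau\in\Gamma(V')$. Then $\tau$ is a fixed multiple of the Dirac derivative of $\chi$. The twistor spinor is *generic* if $b(\chi,\tau)\ne0$.

With a suitable local orientation, a null distribution $D$ is the kernel $\{X:X\chi=0\}$ of a nowhere zero $\chi\in\Gamma(V)$. Choose a frame $e_1,\dots,e_m$ of $D$ and mutually orthogonal null fields $f_i$ with $g(e_i,f_j)=\delta_{ij}$. For $n=5$ add a field $r$ orthogonal to these, with $g(r,r)=2$ and $r\chi=\chi$. After rescaling $e_1$ and $f_1$ we may assume
$$b(\chi,f_1\cdots f_m\chi)=1.$$
We call such a frame *adapted*. The spinors $f_{i_1}\cdots f_{i_k}\chi$ with $i_1<\dots<i_k$ form a basis, and $b(\chi,\cdot)$ is the coefficient of $f_1\cdots f_m\chi$.

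For $n=5$, define $J:D\to\operatorname{span}(f_1,f_2)$ by $Je_1=f_2$ and $Je_2=-f_1$. Then $Xf_1f_2\chi=(JX)\chi$ for $X\in D$.

**The symbol $\equiv$ denotes equality modulo $\mathbb R\chi$.**

For $B\in\mathfrak{so}(TM)$, checking on basis bivectors gives
$$B\chi=\sum_{i<j}g(Be_j,e_i)f_if_j\chi+\tfrac12\sum_i g(Br,e_i)f_i\chi+\tfrac12\sum_i g(Be_i,f_i)\chi,\tag{2}$$
where the middle sum is absent for $n=6$. Thus $B\chi=0$ if and only if $B\in\mathfrak h_D$. Also,
$$W|_{D^\perp}=0\iff W(X,Y)\chi\equiv0\ \text{ for all }X,Y\in D^\perp.\tag{3}$$

**Lemma 1.** *The following are equivalent: $D$ is geodesic; $X\nabla_X\chi=0$ for all $X\in D$; there is a smooth $\tau$ with $\nabla_X\chi=X\tau$ for all $X\in D$.*

*Proof.* Differentiating $Y\chi=0$ for $Y\in\Gamma(D)$ gives
$$(\nabla_ZY)\chi=-Y\nabla_Z\chi.\tag{4}$$
This proves the first equivalence. The third condition implies the second because $XX=0$.

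Conversely, assume the second condition. The spinors $s_i=\nabla_{e_i}\chi$ satisfy $e_is_j+e_js_i=0$, and these relations survive any replacement $s_i\mapsto s_i-e_i\tau$. Suppose $s_1=\dots=s_{j-1}=0$. Then $\tau=f_js_j$ satisfies $e_j\tau=s_j$, and $e_i\tau=f_je_js_i=0$ for $i<j$. By induction we can reduce all the $s_i$ to zero. ∎

### The basic identity

Let $\tau\in\Gamma(V')$ and a 1-form $A$ be arbitrary. Put $\nabla'=\nabla-A$ on spinors and $F=dA$. Let $P$ be the Schouten endomorphism. Define
$$\psi(Z)=\nabla'_Z\chi-Z\tau,\qquad \eta(Z)=\nabla'_Z\tau+(PZ)\chi,$$
$$\lambda=b(\chi,\tau),\qquad \mu(Z)=b(\chi,\eta(Z)).$$
The curvature is $R(X,Y)=W(X,Y)+X\wedge PY-Y\wedge PX$, and $P$ is symmetric. So the exterior covariant derivative of $\psi$ with respect to $\nabla'$ is
$$d'\psi(X,Y)=W(X,Y)\chi-F(X,Y)\chi+X\eta(Y)-Y\eta(X).\tag{5}$$
If $\psi$ vanishes on the fields $X$ and $Y$, the left side equals $-\psi([X,Y])$.

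**Lemma 2.** *If $\psi$ vanishes on $D$, then modulo $D$*
$$[e_1,e_2]=-2\lambda r\quad(n=5),\qquad [e_1,e_2]=-2\lambda f_3\ \text{ and cyclically}\quad(n=6).\tag{6}$$
*If $n=5$ and $\psi$ vanishes on $D^\perp$, then for $X\in\Gamma(D)$*
$$[X,r]=3\lambda JX\quad\text{modulo }D^\perp.\tag{7}$$

*Proof.* By (4), $(\nabla_XY)\chi=XY\tau$ for $X,Y\in\Gamma(D)$. Now $e_1e_2\tau$ equals $-\lambda r\chi$ for $n=5$ and $-\lambda f_3\chi$ for $n=6$. This gives (6).

For $n=5$, the same formula and $g(\nabla_Xr,Y)=-g(r,\nabla_XY)$ give $\nabla_Xr=2\lambda JX$ modulo $D^\perp$. Also $(\nabla_rX)\chi=-Xr\tau\equiv-\lambda(JX)\chi$. So $\nabla_rX=-\lambda JX$ modulo $D^\perp$, and (7) follows. ∎

Part (a) of the next lemma is classical [BFGK]. Its proof is the usual Clifford trace computation; compare [L2] for spinors coupled to a gauge field.

**Lemma 3.** *Suppose $\psi=0$.*

*(a) If $A=0$, then $\eta=0$, $W(X,Y)\chi=0$ for all $X,Y$, and $\lambda$ is constant. Here $\chi$ may have zeros.*

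*(b) If $\lambda$ is nowhere zero, then $d\lambda=2\lambda A$, and $|\lambda|^{-1/2}\chi$ is a generic twistor spinor.*

*Proof.* Differentiating $\lambda$ and using (1) gives
$$d\lambda=2\lambda A+\mu.\tag{8}$$
Let $E_a,E^a$ be dual frames, and put
$$\zeta=\sum_a E^a\eta(E_a),\qquad \Phi=\tfrac12\sum_{a,b}F(E_a,E_b)E^aE^b\chi.$$
Since $W$ is trace-free and satisfies the first Bianchi identity, $\sum_a E^aW(E_a,Y)=0$ on spinors. Taking one and then two Clifford traces of (5) gives
$$\left(\tfrac n2-1\right)\eta(Y)+Y\zeta=\sum_aF(E_a,Y)E^a\chi,\qquad (n-1)\zeta=-2\Phi.$$
If $A=0$, this gives $\eta=0$. Then (5) and (8) prove (a).

In general, pairing with $\chi$ gives
$$\mu(Y)=\frac{4}{(n-1)(n-2)}\,b(\chi,Y\Phi),\tag{9}$$
where
$$\Phi\equiv\sum_{i<j}F(e_i,e_j)f_if_j\chi+\tfrac12\sum_iF(e_i,r)f_i\chi,$$
and the last sum is absent for $n=6$.

Replacing $(\chi,\tau,A)$ by $(e^\phi\chi,e^\phi\tau,A+d\phi)$ preserves $\psi=0$ and multiplies $\lambda$ by $e^{2\phi}$. So for (b) we may assume $\lambda=\pm1$, and we must show $A=0$. By (8), $\mu=-2\lambda A$. By (9), $\mu$ vanishes on $D$, and hence so does $A$.

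For $n=6$, (6) gives $F(e_1,e_2)=-A([e_1,e_2])=-\mu(f_3)$. But (9) gives $\mu(f_3)=\frac15F(e_1,e_2)$. So $\mu(f_3)=0$, and likewise $\mu(f_1)=\mu(f_2)=0$.

For $n=5$, the same argument gives $F(e_1,e_2)=-\mu(r)$ and $\mu(r)=\frac13F(e_1,e_2)$. So $A$ vanishes on $D^\perp$. Then (7) gives $F(X,r)=\frac32\mu(JX)$ for $X\in D$, while (9) gives $\mu(JX)=-\frac16F(X,r)$. So $\mu=0$, and $A=0$. ∎

## 3. Proof of Theorem A

Statement 1 implies statement 2 by Theorem HS, Lemma 1, Lemma 3(a) and (3). For the converse, the main step is to propagate the twistor equation from $D$ to $TM$ along Lie brackets.

**Proposition 4.** *Let $D$ be geodesic with $W|_{D^\perp}=0$. Near a point where the Frobenius condition fails, one can choose $\tau$ and $A$ so that $\psi=0$ and $\lambda\neq0$.*

*Proof.* Start with $A=0$ and with $\tau$ from Lemma 1. Then $\psi|_D=0$, and $\lambda\ne0$ by (6). Write $\mu_i=\mu(e_i)$. It suffices to achieve $\psi\equiv0$, because a multiple of $\chi$ can be absorbed into $A$. We shall change $\tau$ only by sections of $TM\cdot\chi$, which leaves $\lambda$ unchanged.

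**The case $n=6$.** Evaluate (5) on $(e_1,e_2)$ and use (3) and (6):
$$2\lambda\psi(f_3)\equiv e_1\eta(e_2)-e_2\eta(e_1)\equiv\mu_2f_2f_3\chi+\mu_1f_1f_3\chi=-f_3\sum_i\mu_if_i\chi.$$
The cyclic permutations of this identity also hold. Put $\tau_1=-\frac1{2\lambda}\sum_i\mu_if_i\chi$. Then $\psi(f_j)\equiv f_j\tau_1$ and $\psi(e_j)=0\equiv e_j\tau_1$. Replacing $\tau$ by $\tau+\tau_1$ gives $\psi\equiv0$.

**The case $n=5$.** Write $\chi^\perp=TM\cdot\chi=\operatorname{span}(\chi,f_1\chi,f_2\chi)$. We have $D\cdot V\subset\chi^\perp$ and $D\cdot\chi^\perp\subset\mathbb R\chi$. The vector $r$ preserves $\chi^\perp$ and acts by $-1$ on $\chi^\perp/\mathbb R\chi$.

*Step 1.* Evaluating (5) on $(e_1,e_2)$ gives $2\lambda\psi(r)\in\chi^\perp$. Replace $\tau$ by $\tau+r\psi(r)$. Then $\psi(r)=0$ and $\psi(e_i)\equiv0$. After adjusting $A$, the form $\psi$ vanishes on $D^\perp$. From now on $\eta$ and $\mu$ refer to these new data, and (7) is available.

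*Step 2.* Evaluate (5) on $(e_1,e_2)$ again. Its left side is now zero, so $\mu_2f_2\chi+\mu_1f_1\chi\equiv0$. Thus $\eta(X)\in\chi^\perp$ for $X\in D$.

*Step 3.* Let $X\in\Gamma(D)$ and $Y=JX$. Evaluate (5) on $(X,r)$, using (3), (7) and Step 2:
$$-3\lambda\psi(Y)\equiv X\eta(r)-r\eta(X)\equiv\mu(r)Y\chi+\eta(X).\tag{10}$$
The right side lies in $\chi^\perp$. Hence the 1-form $b(\chi,\psi)$ vanishes identically.

*Step 4.* Write $W(X_1,X_2,X_3,X_4)=g(W(X_1,X_2)X_3,X_4)$. Since $W$ is trace-free and vanishes on $D^\perp$,
$$0=2\sum_iW(f_i,X,X,e_i)+\tfrac12W(r,X,X,r)=2W(Y,X,e_1,e_2).$$
By (2), this says that $b(\chi,W(X,Y)\chi)=0$.

Now take the exterior derivative of $b(\chi,\psi)=0$ and evaluate it on $(X,Y)$. Since $\psi(X)=0$, we get
$$0=b(X\tau,\psi(Y))+b(\chi,d'\psi(X,Y)).$$
Because $X\tau\equiv\lambda Y\chi$, the first term is $\lambda\,b(Y\chi,\psi(Y))$. By (5), the second term is $-b(Y\chi,\eta(X))$. By (10), this equals $3\lambda\,b(Y\chi,\psi(Y))$. Therefore
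$$4\lambda\,b(Y\chi,\psi(Y))=0\qquad\text{for all }Y\in\operatorname{span}(f_1,f_2).$$

The form $b$ induces an area form on the plane $\chi^\perp/\mathbb R\chi$. So every nonzero vector of this plane is an eigenvector of the linear map $Y\chi\mapsto\psi(Y)$. That map is therefore multiplication by a function $\kappa$. It follows that $\psi(Z)\equiv Z(\kappa\chi)$ for all $Z\in TM$. Replacing $\tau$ by $\tau+\kappa\chi$ gives $\psi\equiv0$. ∎

*End of the proof of Theorem A.* Assume statement 2. Let $O$ be the nonempty open set where the Frobenius condition fails. By Proposition 4 and Lemma 3(b), $D$ is locally on $O$ the kernel of a generic twistor spinor. By Theorem HS, $D$ is generic on $O$ and $c=c_D$ there.

It remains to show that $O$ is closed. Let $x\in\overline O$, and choose $\chi$ and an adapted frame on a connected neighbourhood $U$ of $x$. The bundle map
$$(\tau,A)\longmapsto\big(Z\mapsto Z\tau+A(Z)\chi\big)\tag{11}$$
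is injective, because $TM\cdot\tau$ has dimension 3 when $\tau\neq0$.

Apply a smooth left inverse of (11) to $\nabla\chi$. This gives smooth $\tau$ and $A$ on all of $U$. On $U\cap O$ they are the data of Proposition 4, so there $\lambda\neq0$ and $d\lambda=2\lambda A$.

Take a path in $U$ from a point of $O$ to $x$. Suppose it leaves $O$, and let $y$ be its first point outside $O$. Since $A$ is smooth on $U$, the linear equation $d\lambda=2\lambda A$ gives $\lambda(y)\neq0$. By continuity (6) holds at $y$, so $y\in O$. This is a contradiction. Hence $x\in O$, and $O=M$. ∎

**Corollary 5.** *Let $D$ be a geodesic null distribution on a connected open subset of flat $\mathbb R^{2,3}$ or $\mathbb R^{3,3}$. Then either $D$ is integrable, or $D_x$ is the kernel of $\chi_0+x\tau_0$ for constant spinors with $b(\chi_0,\tau_0)\neq0$.*

*Proof.* By Lemma 3(a), the local twistor spinors of flat space are the fields $\chi_0+x\tau_0$. If $D$ is not integrable, Theorems A and HS give the claim locally. By injectivity of (11), nowhere zero twistor spinors with the same kernel differ by a locally constant factor. So the claim holds globally. ∎

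## 4. Proof of Theorem B

We show that the Bianchi identity forces $D$ to be geodesic. This strategy is that of the Goldberg–Sachs theorem; compare [TC1].

Write $\mathfrak h=\mathfrak h_D$. We use the standard descriptions coming from $\mathfrak{so}(2,3)=\mathfrak{sp}(4,\mathbb R)$ and $\mathfrak{so}(3,3)=\mathfrak{sl}(4,\mathbb R)$.

| | $n=5$ | $n=6$ |
|---|---|---|
| $TM$ | $\Lambda^2_0V$ | $\Lambda^2V$ |
| $D$ | $\chi\wedge\chi^\perp$ | $\chi\wedge V$ |
| $\mathfrak{so}(TM)$ | $S^2V\cong$ quadratic forms on $V$ | $\mathfrak{sl}(V)$ |
| Weyl tensors | $S^4V$ | trace-free part of $S^2V\otimes S^2V^*$ |
| $\mathfrak h$ | $S^2(\chi^\perp)$ | elements killing $\chi$ |
| $D^\perp\wedge TM$ | forms vanishing at $\chi$ | elements preserving $\mathbb R\chi$ |
| $\mathfrak h^\perp$ | forms vanishing on $\chi^\perp$ | trace-free parts of maps $V\to\mathbb R\chi$ |

In both cases, the kernel in $V$ of Clifford multiplication by a nonzero $\chi\wedge v\in D$ is $\operatorname{span}(\chi,v)$.

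The space $\mathfrak h^\perp$ has dimension 4. It lies in $D^\perp\wedge TM$, which has dimension 9 or 12. Since $W$ is symmetric with image in $\mathfrak h$, it kills $\mathfrak h^\perp$. So the rank hypothesis says exactly that
$$\ker W\cap(D^\perp\wedge TM)=\mathfrak h^\perp.\tag{12}$$
If $\operatorname{rank}W=d$, then $\ker W=\mathfrak h^\perp$, so (12) holds.

Use Greek abstract indices for $V$, raised and lowered with $b$ when $n=5$. Write $\nabla_{\alpha\beta}=-\nabla_{\beta\alpha}$ for the covariant derivative.

**Lemma 6.** *Every metric satisfies*
$$\nabla_{\epsilon(\alpha}W_{\beta\gamma\delta)}{}^{\epsilon}=0\quad(n=5),\qquad \nabla_{\epsilon(\alpha}W_{\beta\gamma)}{}^{\delta\epsilon}=0\quad(n=6).$$

*Proof.* These are spinor forms of the trace-free second Bianchi identity. The left sides are equivariant linear functions of $\nabla R$. By the Bianchi identities, $\nabla R$ lies in a sum of four irreducible modules, with Young diagrams $(3,2)$, $(2,1)$, $(3)$ and $(1)$; see [St].

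For $n=5$ the target $S^4V$ is irreducible with diagram $(2,2)$. For $n=6$ the four modules have dimensions 300, 64, 50 and 6, while the target $S^3V^*\otimes V$ has irreducible summands of dimensions 70 and 10. In both cases the map is zero by Schur's lemma. ∎

By hypothesis, contracting $\chi$ into a lower index of $W$ gives zero. Hence
$$\chi^\alpha\chi^\beta\nabla W_{\alpha\beta}{}^{\delta\epsilon}=-\chi^\alpha W_{\alpha\beta}{}^{\delta\epsilon}\nabla\chi^\beta=0.$$
Contract the identity of Lemma 6 with $\chi^\alpha\chi^\beta$. Only the terms in which one $\chi$ meets $\nabla$ survive, and they give
$$0=\chi^\beta\chi^\alpha\nabla_{\alpha\epsilon}W_{\beta\gamma}{}^{\delta\epsilon}=-W_{\beta\gamma}{}^{\delta\epsilon}s^\beta{}_\epsilon,\qquad s^\beta{}_\epsilon:=\chi^\alpha\nabla_{\alpha\epsilon}\chi^\beta.$$

So $W(s_0)=0$, where $s_0$ is the component of $s\in\operatorname{End}V$ in $\mathfrak{so}(TM)$. For $n=6$, $s_0$ is the trace-free part of $s$. For $n=5$, it is the quadratic form $v\mapsto b(v,sv)$.

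We have $s\chi=0$, and $sv=\nabla_{\chi\wedge v}\chi$ whenever $\chi\wedge v\in D$. The first fact gives $s_0\in D^\perp\wedge TM$. So $s_0\in\mathfrak h^\perp$ at every point where (12) holds. At such a point we argue as follows.

- For $n=6$, $s$ induces a scalar on $V/\mathbb R\chi$. So $sv\in\operatorname{span}(\chi,v)$ for all $v$.
- For $n=5$, $b(v,sv)=0$ for all $v\in\chi^\perp$. Polarising and using $s\chi=0$ gives $b(\chi,sv)=0$ as well. For $v\in\chi^\perp\setminus\mathbb R\chi$ the plane $\operatorname{span}(\chi,v)$ is Lagrangian, so it contains $sv$.

Thus $X\nabla_X\chi=0$ for all $X\in D$ on a dense set, and hence everywhere. By Lemma 1, $D$ is geodesic. By (3), $W|_{D^\perp}=0$. Theorem A now gives the first assertion of Theorem B.

For the second assertion, note that $\mathfrak h_D\cap\mathfrak h_D^\perp=\Lambda^2D^\perp$. So if $\operatorname{im}W_x=\mathfrak h_{D_x}$ at every point, then $D$ is determined by $W$. It is smooth because all the ranks involved are constant. If it is not integrable, the first assertion gives $c=c_D$.

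Conversely, suppose $c=c_D$. Theorem HS and Lemma 3(a) give $\operatorname{im}W\subset\mathfrak h_D$. Equality follows from $\operatorname{rank}W\geq d$, and this also proves uniqueness. ∎

## 5. Plane waves and the proof of Theorem C

### An example

Take flat $(\mathbb R^n,g_0)$ with a constant nonzero spinor $\chi_0$ and a constant adapted frame. Put $\tau_0=f_1\cdots f_m\chi_0$. Write points as $x=ue_1+vf_1+z$, with $z$ orthogonal to $e_1$ and $f_1$. Define a null vector
$$w(u)=e_2-ur-u^2f_2\quad(n=5),\qquad w(u)=e_2-uf_3\quad(n=6).$$
Put $h=g_0(w(u),z)$ and
$$g_t=g_0+t\,h^2du^2.$$

Replace $e_1$ by $\partial_u-\frac t2h^2\partial_v$ and keep the other frame fields. This frame has the same inner products for $g_t$ as the original frame has for $g_0$. We use it to trivialise vectors and spinors. In this frame
$$\nabla=d+t\,h\,du\otimes(f_1\wedge w),$$
since this connection is metric and torsion-free. Its curvature is $t\,(w^\flat\wedge du)\otimes(f_1\wedge w)$. This is trace-free, because $du=f_1^\flat$ and the vectors $f_1,w$ span a totally null plane. So
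$$W_t=-t\,(f_1\wedge w)\otimes(f_1\wedge w).\tag{13}$$

Let $\chi=\chi_0+x\tau_0$. Since $f_1\tau_0=0$, we have
$$f_1\chi=f_1(\chi_0+uf_2\cdots f_m\chi_0).$$
Direct multiplication shows that $w(u)$ kills the spinor in brackets. Hence $(f_1\wedge w)\chi=0$. Using $f_1\tau_0=0$ again, we get $\nabla_Z\chi=Z\tau_0$ for all $Z$. Also $b(\chi,\tau_0)=1$.

So $\chi$ is a generic twistor spinor for every $t$. Its kernel $D_t$ is a smooth family of generic distributions with $c_{D_t}=[g_t]$.

### Proof of Theorem C

Let $H$ be the stabiliser of $\chi_0$ in $\mathrm{Sp}(4,\mathbb R)$ or $\mathrm{SL}(4,\mathbb R)$. It is connected, with Lie algebra $\mathfrak h$. Let $\mathcal K$ be the space of algebraic Weyl tensors with image in $\mathfrak h$. Let $\mathcal O\subset\mathfrak h$ be the $H$-orbit of $B_0=f_1\wedge e_2$.

**Step 1: $\mathcal O$ spans $\mathfrak h$, and the tensors $B\otimes B$ with $B\in\mathcal O$ span $\mathcal K$.**

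On $V$, the element $B_0$ is nilpotent of rank one, and its image is not $\mathbb R\chi_0$.

For $n=5$, $H$ is transitive on $\chi_0^\perp\setminus\mathbb R\chi_0$. So, up to a common sign, $\mathcal O$ consists of the squares $\ell^2$ of the elements of this set. The powers $\ell^2$ span $\mathfrak h=S^2(\chi_0^\perp)$, and the powers $\ell^4$ span $\mathcal K=S^4(\chi_0^\perp)$.

For $n=6$, put $\bar V=V/\mathbb R\chi_0$. Then $\mathcal O$ consists of all $\ell\otimes\xi$ with $\ell\in V\setminus\mathbb R\chi_0$, $0\ne\xi\in\bar V^*$ and $\xi(\ell)=0$. A linear functional on $S^kV\otimes S^k\bar V^*$ is a polynomial in $(\ell,\xi)$ of bidegree $(k,k)$. Suppose it vanishes on all these pairs. Then it is divisible by the irreducible indefinite quadratic form $\xi(\ell)$, so it factors through the trace. Hence the tensors $\ell^k\otimes\xi^k$ span the trace-free part. For $k=1$ this part is $\mathfrak h$, and for $k=2$ it is $\mathcal K$.

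In particular, $\mathcal K$ contains an element of rank $d$, namely $\sum_j B_j\otimes B_j$ for a basis $B_1,\dots,B_d$ of $\mathfrak h$ chosen from $\mathcal O$.

**Step 2: every element of $H$ acts on $\mathbb R^n$ as the derivative of a local symmetry of $D_0$ fixing the origin.**

Consider the action of conformal Killing fields on the initial data $(\chi_0,\tau_0)$ of the flat twistor spinor $\chi_0+x\tau_0$. Up to a common sign, a rotation $B$ sends these data to $(B\chi_0,B\tau_0)$. The special conformal fields send them to $(0,Z\chi_0)$, with $Z$ arbitrary.

For $B\in\mathfrak h$ we have $b(\chi_0,B\tau_0)=-b(B\chi_0,\tau_0)=0$. By (1), $B\tau_0=-Z\chi_0$ for some $Z$. The sum of the two corresponding fields annihilates the twistor spinor. So its flow preserves $D_0$, fixes the origin, and has derivative $\exp(tB)$ there. Such elements generate $H$.

**Step 3: conclusion.**

The constructions of $c_D$ in [N, Br] can be carried out from a frame of $D$ by differentiating and solving linear equations. So, in coordinates in which $D$ is a graph, the Weyl tensor of $c_D$ at the origin is a rational function of a finite jet of $D$. This function is smooth on the jets of generic distributions.

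Let $L$ be its differential at the jet of $D_0$. By (13), the image of $L$ contains $B_0\otimes B_0$. By naturality and Step 2, the image is $H$-invariant. By Step 1, it contains $\mathcal K$.

Now express the Weyl tensor at the origin in an adapted frame depending smoothly on the jet. By Theorem HS and Lemma 3(a), this gives a map from jets to $\mathcal K$. Since $W_0=0$, its differential at the jet of $D_0$ is still $L$. So it is a submersion there, and its image contains a neighbourhood of $0$ in $\mathcal K$.

Constant rescalings of the metric then give all of $\mathcal K$. The spin group is transitive on nonzero (half-)spinors, so the first assertion follows. In particular rank $d$ occurs. As $d$ is the largest possible rank, it is attained on a nonempty Zariski-open set of jets, which is dense. ∎

## 6. Proof of Theorem D

Let $\mathcal T$ be the space of twistor spinors in $\Gamma(V)$. By Lemma 3(a), an element of $\mathcal T$ is determined by the value of $(\chi,\tau)$ at one point. Also
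$$Q(\chi,\chi')=b(\chi,\tau')+b(\chi',\tau)$$
is constant, so it defines a symmetric bilinear form on $\mathcal T$. A generic twistor spinor is one with $Q(\chi,\chi)\neq0$. We assume $\dim\mathcal T\ge4$ and show that $Q=0$, which is a contradiction.

Work on the nonempty open set where $W\ne0$. Let $K_x\subset V_x$ be the common kernel of all $W_x(X,Y)$. The representation $V$ of $\mathfrak{so}(TM)$ is faithful, so $\dim K_x\le3$. Evaluation at $x$ maps $\mathcal T$ into $K_x$. It therefore has a nonzero kernel $N_x$.

Let $0\neq\chi\in N_x$, so that $\tau(x)\ne0$. Differentiating $W(X,Y)\chi=0$ at $x$ gives $T_xM\cdot\tau(x)\subset K_x$. By (1),
$$K_x=T_xM\cdot\tau(x)=\ker b(\cdot,\tau(x)).$$
This determines $\tau(x)$ up to scale. Hence $\dim N_x=1$ and $\dim\mathcal T=4$.

Moreover, $Q(\chi,\chi')=b(\chi'(x),\tau(x))=0$ for all $\chi'\in\mathcal T$. So every $N_x$ lies in the radical $\mathcal R$ of $Q$.

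Evaluation has constant rank, so locally we can choose a generator $\chi_x$ of $N_x$ depending smoothly on $x$. The map $x\mapsto\chi_x$ takes values in the fixed vector space $\mathcal R$. Therefore its derivative $\dot\chi$ in any direction $Z\in T_xM$ also lies in $\mathcal R$. Differentiating $\chi_x(x)=0$ gives
$$\dot\chi(x)=-Z\tau_x(x).$$
So evaluation maps $\mathcal R$ onto the three-dimensional space $K_x$, with kernel $N_x$. Thus $\dim\mathcal R=4$ and $Q=0$. This proves $\dim\mathcal T\le3$.

Now let $\chi$ be the given generic twistor spinor. By [HS, §4], the space of conformal Killing fields is the direct sum of the infinitesimal symmetries of $D$ and a copy of $\{\chi'\in\mathcal T:Q(\chi,\chi')=0\}$. For $n=5$, the latter space is isomorphic to the space of almost Einstein scales. Its dimension is $\dim\mathcal T-1\le2$.

For sharpness, take the metric $g_t$ of Section 5 with $t\ne0$. By (13) it is not conformally flat. The constant spinors in $V$ killed by $f_1$ form a two-dimensional space, and they are parallel. Together with the generic twistor spinor they give $\dim\mathcal T=3$. ∎

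## 7. The hypotheses cannot be omitted

**The curvature condition in Theorem A.** Let $g\in c_D$, and add to $g$ any nonzero section of $S^2(TM/D^\perp)^*$. The new metric is not in $c_D$. The bundle $D^\perp$ and the forms $X^\flat$ for $X\in\Gamma(D)$ are unchanged. Since $(\nabla_XX)^\flat=\iota_XdX^\flat$ for null $X$, the distribution $D$ is still null and geodesic.

**The geodesic condition in Theorem A and the rank condition in Theorem B.** In flat space, perturb $D_0$ through null distributions by a nontrivial, compactly supported, $C^2$-small deformation. The result is generic, and $W=0$. It is not of the form in Corollary 5, so it does not induce the flat conformal structure.

**Uniqueness of the annihilated spinor is not enough in Theorem B.** Let
$$g_1=2\,du\,dv+\rho^2d\phi^2,\qquad \rho=v+u^2>0.$$
Its Ricci tensor is $-2\rho^{-1}du^2$. Let $g_2$ be the negative of a second copy, with primed coordinates. Then $g=g_1+g_2$ has signature $(3,3)$. Writing $\odot$ for the Kulkarni–Nomizu product,
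$$W=\mathrm{Ric}_1\odot\left(g_1-\tfrac14g\right)+\mathrm{Ric}_2\odot\left(g_2-\tfrac14g\right).$$

Put $k=\partial_v$ and $p=\rho^{-1}\partial_\phi$, and define $k',p'$ likewise. The image of $W$ lies in $k\wedge k^\perp+k'\wedge k'^\perp$, and it contains $k\wedge p$ and $k'\wedge p'$. So the spinors killed by $W$ are exactly those killed by both $k$ and $k'$. They form one line of each chirality, with null distributions
$$D_\pm=\operatorname{span}(k,k',p\pm p').$$

Since $[k,p\pm p']=-\rho^{-1}p$, neither distribution is integrable. Since $[k,k']=0$, neither is generic. Hence $[g]$ is not induced by any generic distribution.
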